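\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\MGL}{MGL}
\newcommand{\BPGL}{BPGL}
\newcommand{\MUR}{MU_{\R}}
\newcommand{\vb}{\bar{v}}
\newcommand{\pis}{\pi_{\ast,\ast}}
\DeclareMathOperator{\red}{red}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title{Transchromatic brackets from the cofiber of \(\rho\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the transchromatic Toda brackets that Beaudry, Hill, Shi, and Zeng found in the homotopy of \(\MGL\) over \(\R\). The boundary map of \(\MGL/\rho\) sends \(\tau^{k+\ell}\) into the bracket \(\langle\partial\tau^k,\rho,\partial\tau^\ell\rangle\), by the definition of a Toda bracket. All of the transchromatic brackets follow from this on multiplying or dividing by \(\rho\). No Massey products or convergence theorems are needed. The same boundary map gives the exotic multiplications in the motivic and Real Morava \(K\)-theories, with no use of brackets.
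\end{abstract}

\maketitle

\section{Introduction}

The classes \(v_n\) in complex bordism sort stable homotopy theory by height. They lift to the Real bordism spectrum \(\MUR\), whose coefficients were computed by Hu--Kriz \cite{HuKriz}, and further to the motivic bordism spectrum \(\MGL\) over \(\R\), whose \(2\)-complete coefficients are known from work of Hill and of Kylling \cite{Hill, Kylling}. Motivically, \(v_n\) has a family of lifts \(\vb_n(b)\) in different weights, starting with \(\vb_n=\vb_n(0)\). Each of them is annihilated by \(\rho^{2^{n+1}-1}\), where \(\rho\in\pi_{-1,-1}S^0\) is the class of \(-1\).

Beaudry--Hill--Shi--Zeng discovered that the Toda brackets formed from these relations raise the height. Write \(I\) for the kernel of \(\pis\MGL\to\pis H\F_2\). Their main result \cite[Theorem 2.13]{BHSZ} is the following.

\begin{theorem*}
Let \(n,b,c,r,s,t\geq 0\), with \(r+s\) and \(s+t\) at least \(2^{n+1}-1\), and write \(1+b+c=(1+2d)2^j\). Then every element of
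\[
\langle\rho^r\vb_n(b),\rho^s,\rho^t\vb_n(c)\rangle
\]
is congruent modulo \(I^2\) to \(\rho^{2^{n+j+2}-2^{n+2}+r+s+t+1}\vb_{n+j+1}(d)\). In particular, for all \(n,j,e\geq 0\),
\[
\rho^e\langle\vb_n(2^j-1),\rho^{2^{n+1}-1},\vb_n\rangle\equiv\rho^{2^{n+j+2}-2^{n+1}+e}\vb_{n+j+1}\mod I^2.
\]
\end{theorem*}

The proof in \cite{BHSZ}, which is the only one we know of, goes through the motivic Adams spectral sequence. It uses the dual Steenrod algebra, the homology of \(\BPGL\), and a change of rings to write down cobar representatives for the \(\vb_n(b)\). It then computes Massey products and lifts them to homotopy by Moss's theorem \cite{Moss}. The indeterminacy is found by a separate case analysis.

Our proof uses one cofiber sequence. Coning off \(\rho\) is base change to \(\CC\), so the group \(\pi_{0,-k}(\MGL/\rho)\) is generated by \(\tau^k\). By exactness, the boundary \(\partial(\tau^k)\) is, up to a unit, the last non-zero \(\rho\)-power multiple of \(\vb_n(b)\), where \(k=2^n(1+2b)\). The definition of a Toda bracket gives
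\[
\partial(\tau^{k+\ell})\in\langle\partial(\tau^k),\rho,\partial(\tau^\ell)\rangle,
\]
and the other brackets differ from this one by powers of \(\rho\). The height goes up because the sum of two integers of the same \(2\)-adic valuation has larger valuation. The only computations we quote for this are the coefficient rings of \(\MGL\) over \(\R\) and over \(\CC\), and it does not matter how they were obtained. The argument also allows the two outer entries to have different heights (Theorem~\ref{thm:Main}).

In \cite{BHSZ}, the brackets are shuffled to produce hidden extensions in the motivic Morava \(K\)-theories. We get these from the naturality of \(\partial\).

\begin{theorem*}
Let \(n\geq 1\). For every \(0\leq h\leq n\) and \(b\geq 0\), the class \(\vb_h(b)\) acts non-trivially on the homotopy of \(K_{GL}(n)\).
\end{theorem*}

Theorem~\ref{thm:Extensions} gives a single formula for the extensions. Betti realization then carries both results to \(\MUR\) and to the Real Morava \(K\)-theories (Corollaries~\ref{cor:RealBrackets} and~\ref{cor:RealK}).

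\subsection*{Acknowledgements}
Both theorems above are due to Beaudry--Hill--Shi--Zeng. So is the idea of indexing the generators by powers of \(\tau\), and our Proposition~\ref{prop:Key} is a homotopical counterpart of their Leibniz rule computation in the cobar complex \cite[Theorem 2.10]{BHSZ}. Equivariantly, \(\partial\) corresponds to the transfer, and equation~\eqref{eq:Frobenius} to the Frobenius relation. Finding transfers from the exactness of this sequence is a technique of Hill--Hopkins--Ravenel \cite[Section 4]{HHR}, and Guillou--Isaksen use the same sequence to resolve hidden extensions in the stable stems \cite{GI}. The description of brackets by extensions and coextensions is Toda's \cite{Toda}.

\section{The brackets in \texorpdfstring{\(\pis\MGL\)}{MGL}}

\subsection{The homotopy of \texorpdfstring{\(\MGL\)}{MGL}}
All spectra are \(2\)-completed. Motivic spectra are cellular, and are over \(\R\) unless we say otherwise. A class in \(\pi_{p,q}\) has \emph{stem} \(p\) and \emph{coweight} \(p-q\). Thus multiplication by \(\rho\) lowers the stem by one and preserves the coweight. We start from the same description of the coefficients as \cite{BHSZ}.

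\begin{theorem}[\cite{Hill}, \cite{Kylling}]\label{thm:Ring}
The commutative \(\Z_2\)-algebra \(\pis\BPGL\) is generated by \(\rho\) and classes
\[
\vb_n(b)\in\pi_{2^{n+1}-2,\,2^n-1-2^{n+1}b}\BPGL\qquad(n,b\geq 0),
\]
subject to the relations \(\vb_0(0)=2\), \(\rho^{2^{n+1}-1}\vb_n(b)=0\), and
\[
\vb_m(b)\vb_n(c)=\vb_m(b+2^{n-m}c)\vb_n(0)\qquad(m\leq n).
\]
The ring \(\pis\MGL\) is polynomial over \(\pis\BPGL\) on the Lazard generators \(x_i\in\pi_{2i,i}\MGL\) for which \(i+1\) is not a power of \(2\).
\end{theorem}

\begin{notation}
For a positive integer \(k=2^n(1+2b)\), put
\[
\vb(k)=\vb_n(b),\qquad m_k=2^{n+1}-1,\qquad z_k=\rho^{m_k-1}\vb(k).
\]
Then \(\vb(k)\) has stem \(m_k-1\) and coweight \(k-1\). The class \(z_k\) lies in \(\pi_{0,1-k}\MGL\), and \(\rho z_k=0\).
\end{notation}

We need only the following consequences of Theorem~\ref{thm:Ring}.

\begin{proposition}\label{prop:Indec}\mbox{}
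\begin{enumerate}
\item The ideal \(I\) contains \(2\), all classes of positive coweight, and all classes annihilated by \(\rho\).
\item The class \(z_k\) is not in \(I^2\).
\item Multiplication by \(\rho\) on \(I/I^2\) is injective on classes of positive stem.
\end{enumerate}
\end{proposition}
\begin{proof}
The ring \(\pis H\F_2=\F_2[\rho,\tau]\) has no \(\rho\)-torsion and vanishes in positive stems. So \(I\) is generated by the \(\vb(k)\) and the \(x_i\), with quotient \(\F_2[\rho]\). This gives (1). The last family of relations in Theorem~\ref{thm:Ring} is quadratic in the generators of \(I\), so
\[
I/I^2=\bigoplus_{k}\F_2[\rho]/(\rho^{m_k})\{\vb(k)\}\oplus\bigoplus_i\F_2[\rho]\{x_i\}.
\]
The kernel of \(\rho\) on this module has as a basis the classes \(z_k\), all of stem zero. This gives (2) and (3).
\end{proof}

\subsection{Toda brackets modulo decomposables}
For any \(X\) and \(s\geq 0\), there is a natural cofiber sequence
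\[
\Sigma^{-s,-s}X\xrightarrow{\rho^s}X\xrightarrow{\red}X/\rho^s\xrightarrow{\partial}\Sigma^{1-s,-s}X.
\]
We regard homotopy classes of \(\MGL\)-modules as module maps out of \(\MGL\), and we omit suspensions. For \(x,y\in\pis\MGL\) annihilated by \(\rho^s\), the Toda bracket \(\langle x,\rho^s,y\rangle\) is the set of composites of \(\MGL\)-module maps
\begin{equation}\label{eq:Bracket}
\MGL\xrightarrow{G}\MGL/\rho^s\xrightarrow{F}\MGL,\qquad F\circ\red=x,\quad\partial\circ G=y.
\end{equation}
Two choices of \(G\) differ by a map \(\red\circ\, u\), and two choices of \(F\) differ by a map \(u'\circ\partial\). So two elements of the bracket differ by a class \(xu+u'y\). We also have the usual juggling inclusions \cite[Chapter I]{Toda}
\begin{equation}\label{eq:Juggle}
\rho\langle x,\rho^s,y\rangle\subseteq\langle\rho x,\rho^s,y\rangle\subseteq\langle x,\rho^{s+1},y\rangle\supseteq\langle x,\rho^s,\rho y\rangle,
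\end{equation}
each of which holds up to sign whenever its smaller side is defined. Signs, and more generally units of \(\Z_2\), act trivially on \(I/I^2\).

\begin{lemma}\label{lem:Family}
Fix \(k,\ell\geq 1\). For \(N\geq\max(m_k,m_\ell)\), the bracket \(\langle\vb(k),\rho^N,\vb(\ell)\rangle\) lies in \(I\) and maps to a single class \(B_N\in I/I^2\), of stem \(m_k+m_\ell-1-N\). We have \(\rho B_N=B_{N+1}\). If \(r+s\geq m_k\) and \(s+t\geq m_\ell\), then every element of \(\langle\rho^r\vb(k),\rho^s,\rho^t\vb(\ell)\rangle\) maps to \(B_{r+s+t}\).
\end{lemma}
\begin{proof}
The bracket has the stated stem and has coweight \(k+\ell-1>0\), so it lies in \(I\). Two of its elements differ by \(\vb(k)u+u'\vb(\ell)\), where \(u\) has coweight \(\ell\) and \(u'\) has coweight \(k\). Hence \(u,u'\in I\), and the difference lies in \(I^2\). The last two claims follow from \eqref{eq:Juggle}.
\end{proof}

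\subsection{Identifying a bracket via the cofiber of \texorpdfstring{\(\rho\)}{rho}}
We now compute one of the classes \(B_N\). For this we recall two standard facts.

\begin{theorem}\label{thm:Complex}\mbox{}
\begin{enumerate}
\item \textup{(\cite[Corollary 1.9]{BS})} In the \(2\)-complete cellular category, \(S^0/\rho\) is a commutative ring, and \(X\mapsto X/\rho\) is base change from \(\R\) to \(\CC\). In particular, \(\pis(X/\rho)\cong\pis^{\CC}(X_{\CC})\).
\item \textup{(\cite{HKO}, \cite[Corollary 2.5]{OO})} Over \(\CC\), the homotopy of \(\MGL\) is the polynomial ring \(\Z_2[\tau,x_1,x_2,\dots]\). Here \(\tau\in\pi_{0,-1}^{\CC}S^0\), and we write \(x_{2^n-1}\) for \(\vb_n\).
\end{enumerate}
\end{theorem}

Multiplication by \(\tau\) on \(S^0/\rho\) therefore induces a self-map \(\tau\) of \(X/\rho\). It is natural in \(X\), and it is \(\MGL\)-linear when \(X\) is an \(\MGL\)-module. Moreover,
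\[
\pi_{0,-k}(\MGL/\rho)=\Z_2\{\tau^k\}\qquad(k\geq 0).
\]

\begin{lemma}\label{lem:Boundary}
For each \(k\geq 1\), there is a unit \(\mu_k\in\Z_2^{\times}\) with \(z_k=\mu_k\,\partial(\tau^k)\).
\end{lemma}
\begin{proof}
Since \(\rho z_k=0\), the class \(z_k\) is the boundary of an element of \(\pi_{0,-k}(\MGL/\rho)\). So \(z_k=\mu_k\,\partial(\tau^k)\) for some \(\mu_k\in\Z_2\). The class \(\partial(\tau^k)\) is annihilated by \(\rho\), so it lies in \(I\). If \(\mu_k\) were even, then \(z_k\) would lie in \(I^2\), contradicting Proposition~\ref{prop:Indec}(2).
\end{proof}

\begin{proposition}\label{prop:Key}
For all \(k,\ell\geq 1\), the bracket \(\langle z_k,\rho,z_\ell\rangle\) contains a \(\Z_2^\times\)-multiple of \(z_{k+\ell}\).
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:Boundary}, in \eqref{eq:Bracket} we may take
\[
F=\mu_k\,\partial\circ\tau^k\qquad\text{and}\qquad G=\mu_\ell\,\tau^\ell\circ\red.
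\]
The composite is \(\mu_k\mu_\ell\,\partial(\tau^{k+\ell})=\mu_k\mu_\ell\mu_{k+\ell}^{-1}\,z_{k+\ell}\).
\end{proof}

\subsection{Division by \texorpdfstring{\(\rho\)}{rho}}
This bracket determines all of the others.

\begin{theorem}\label{thm:Main}
Let \(k,\ell\geq 1\), and let \(r,s,t\geq 0\) satisfy \(r+s\geq m_k\) and \(s+t\geq m_\ell\). Then every element of \(\langle\rho^r\vb(k),\rho^s,\rho^t\vb(\ell)\rangle\) is congruent modulo \(I^2\) to
\[
\rho^{m_{k+\ell}-m_k-m_\ell+r+s+t}\,\vb(k+\ell).
\]
\end{theorem}
\begin{proof}
For \(N\geq\max(m_k,m_\ell)\), put
\[
D_N=B_N-\rho^{m_{k+\ell}-m_k-m_\ell+N}\vb(k+\ell)\in I/I^2.
\]
The exponent is non-negative because \(m_{k+\ell}\geq\min(m_k,m_\ell)\). By Lemma~\ref{lem:Family}, we have \(\rho D_N=D_{N+1}\), and it suffices to show that every \(D_N\) is zero.

Let \(N_0=m_k+m_\ell-1\). The bracket \(\langle z_k,\rho,z_\ell\rangle\) maps to \(B_{N_0}\), so Proposition~\ref{prop:Key} says that \(D_{N_0}=0\). Multiplying by \(\rho\) gives \(D_N=0\) for \(N>N_0\). For \(N<N_0\), the class \(D_N\) has positive stem \(N_0-N\), so it vanishes by Proposition~\ref{prop:Indec}(3) and downward induction.
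\end{proof}

\begin{proof}[Proof of the first theorem of the introduction]
Take \(k=2^n(1+2b)\) and \(\ell=2^n(1+2c)\), so that \(m_k=m_\ell=2^{n+1}-1\). Then
\[
k+\ell=2^{n+1}(1+b+c)=2^{n+j+1}(1+2d).
\]
Hence \(\vb(k+\ell)=\vb_{n+j+1}(d)\) and \(m_{k+\ell}=2^{n+j+2}-1\), and Theorem~\ref{thm:Main} is the stated congruence. For the last assertion, take \(b=2^j-1\), \(c=r=t=0\), and \(s=2^{n+1}-1\), and multiply by \(\rho^e\).
\end{proof}

\begin{remark}
Elements of \(I^2\) have Adams filtration at least \(2\), so the theorem also holds modulo higher Adams filtration, as it is phrased in \cite[Theorem 2.13]{BHSZ}. It holds in \(\BPGL\) as well. Reading the first entry in the \(\MGL\)-module \(\BPGL\) gives a bracket that contains the image of ours, and its indeterminacy is decomposable by the proof of Lemma~\ref{lem:Family}.
\end{remark}

The \(C_2\)-equivariant Betti realization functor is symmetric monoidal and preserves colimits. It sends \(\rho\) to the Euler class \(a_\sigma\), the spectrum \(\MGL\) to \(\MUR\), and \(H\F_2\) to \(H\underline{\F}_2\) \cite{HuKrizMot, HO}. It therefore carries brackets into brackets, and it carries \(I\) into the kernel \(I_{\R}\) of \(\pi_\star\MUR\to\pi_\star H\underline{\F}_2\). Keeping the same names for the realized classes, we obtain the following.

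\begin{corollary}\label{cor:RealBrackets}
Under the hypotheses of Theorem~\ref{thm:Main}, the bracket \(\langle a_\sigma^r\vb(k),a_\sigma^s,a_\sigma^t\vb(\ell)\rangle\) in \(\pi_\star\MUR\) contains an element congruent modulo \(I_{\R}^2\) to
\[
a_\sigma^{m_{k+\ell}-m_k-m_\ell+r+s+t}\,\vb(k+\ell).
\]
\end{corollary}

\section{Application to Morava \texorpdfstring{\(K\)}{K}-theories}

Fix \(n\geq 1\), and consider the \(\MGL\)-modules
\[
k_{GL}(n)=\MGL/(2,\,x_i : i\neq 2^n-1),\qquad K_{GL}(n)=\vb_n^{-1}k_{GL}(n).
\]
Call an integer \(a\geq 0\) \emph{low} if its residue modulo \(2^{n+1}\) is less than \(2^n\), and \emph{high} otherwise. As in \cite{BHSZ}, we begin with the known associated graded of the homotopy.

\begin{theorem}[{\cite{LT}, \cite{Yagita}, \cite[Theorem 9.6]{Kylling}}]\label{thm:Slice}
The slice spectral sequence for \(k_{GL}(n)\) starts from \(\F_2[\rho,\tau,\vb_n]\{\iota\}\), filtered by powers of \(\vb_n\), and converges to \(\pis k_{GL}(n)\). Its \(E_\infty\)-term has as a basis the monomials \(\rho^i\vb_n^j\tau^a\iota\) with \(a\) low, and with \(i\leq 2^{n+1}-2\) whenever \(j\geq 1\).
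\end{theorem}

For each low \(a\), choose any homotopy class detected by \(\tau^a\iota\), and give it the same name. Let \(T\) be the kernel of the map \(\pis k_{GL}(n)\to\pis H\F_2\) to the zero slice. It is the part detected by the monomials with \(j\geq 1\), and it has three properties.
\begin{enumerate}
\item[(a)] All multiples of the classes \(\vb(k)\) lie in \(T\), since \(\pis H\F_2\) has no \(\rho\)-torsion.
\item[(b)] The group \(T\) injects into \(\pis K_{GL}(n)\), since \(\vb_n\) acts injectively on its associated graded.
\item[(c)] Let \(0\leq p<2^{n+1}-2\) and \(c\geq 1\). In stem \(p\) and coweight \(c-1\), the group \(T\) is zero if \(c\) is low, and it is
\[
\F_2\{\rho^{2^{n+1}-2-p}\,\vb_n\tau^{c-2^n}\iota\}
\]
if \(c\) is high. Indeed, the basis monomials with \(j\geq 2\) have stem at least \(2^{n+1}-2\), so only \(j=1\) contributes.
\end{enumerate}

\begin{lemma}\label{lem:NonZero}
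Let \(k\geq 1\). If \(a\) is low and \(a+k\) is high, then \(z_k\cdot\tau^a\iota\neq 0\).
\end{lemma}
\begin{proof}
The sequence defining \(k_{GL}(n)\) is regular on \(\pis(\MGL/\rho)\), by Theorem~\ref{thm:Complex}. So
\[
\pis(k_{GL}(n)/\rho)=\F_2[\tau,\vb_n],
\]
and the only non-zero element in bidegree \((0,-c)\) is \(\tau^c\).

The class \(\tau^a\iota\) is not divisible by \(\rho\), because its image in \(\pis H\F_2\) is not. Hence \(\red(\tau^a\iota)=\tau^a\). Since \(a+k\) is high, the whole group \(\pi_{0,-a-k}k_{GL}(n)\) lies in \(T\), and by (c) it consists of multiples of \(\rho\). Hence \(\tau^{a+k}\) is not in the image of \(\red\), and \(\partial(\tau^{a+k})\neq 0\).

The maps \(\red\), \(\tau\), and \(\partial\) commute with the module map \(\MGL\to k_{GL}(n)\) given by \(\tau^a\iota\). Therefore
\begin{equation}\label{eq:Frobenius}
\partial(\tau^k)\cdot\tau^a\iota=\partial\big(\tau^k\red(\tau^a\iota)\big)=\partial(\tau^{a+k})\neq 0.
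\end{equation}
By Lemma~\ref{lem:Boundary}, the left side is a unit multiple of \(z_k\cdot\tau^a\iota\).
\end{proof}

The next formula contains both families of extensions in \cite[Theorem 3.8]{BHSZ}.

\begin{theorem}\label{thm:Extensions}
Let \(0\leq h<n\) and \(b\geq 0\), and put \(k=2^h(1+2b)\). For every low \(a\), in \(\pis k_{GL}(n)\) we have
\[
\vb_h(b)\cdot\tau^a\iota=
\begin{cases}
\rho^{2^{n+1}-2^{h+1}}\,\vb_n\tau^{a+k-2^n}\iota & \text{if \(a+k\) is high},\\
0 & \text{if \(a+k\) is low}.
\end{cases}
\]
\end{theorem}
\begin{proof}
The product lies in \(T\), in stem \(2^{h+1}-2\) and coweight \(a+k-1\). By (c), we only have to see that it is non-zero when \(a+k\) is high. In that case its multiple \(z_k\cdot\tau^a\iota\) is non-zero, by Lemma~\ref{lem:NonZero}.
\end{proof}

\begin{proof}[Proof of the second theorem of the introduction]
Let \(k=2^h(1+2b)\) with \(h\leq n\). The residue \(k'\) of \(k\) modulo \(2^{n+1}\) is non-zero, so \(a=\max(0,2^n-k')\) is low and \(a+k\) is high. By Lemma~\ref{lem:NonZero}, (a), and (c),
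\begin{equation}\label{eq:Top}
\rho^{m_k-1}\vb_h(b)\cdot\tau^a\iota=\rho^{2^{n+1}-2}\,\vb_n\tau^{a+k-2^n}\iota\neq 0.
\end{equation}
By (b), this class remains non-zero in \(K_{GL}(n)\).
\end{proof}

Finally, the realization of \(K_{GL}(n)\) is the corresponding localized quotient of \(\MUR\), which is the Real Morava \(K\)-theory \(K_{\R}(n)\) of Hu--Kriz. We write \(u_\sigma^a\iota\) for the realization of \(\tau^a\iota\).

\begin{corollary}\label{cor:RealK}
The formula of Theorem~\ref{thm:Extensions} holds in \(\pi_\star K_{\R}(n)\), with \(a_\sigma\) and \(u_\sigma\) in place of \(\rho\) and \(\tau\), and the product is non-zero when \(a+k\) is high. For every \(0\leq h\leq n\) and \(b\geq 0\), the class \(\vb_h(b)\) acts non-trivially on \(\pi_\star K_{\R}(n)\).
\end{corollary}
\begin{proof}
Realization preserves the equalities in Theorem~\ref{thm:Extensions} and in \eqref{eq:Top}. So it suffices to show that \(a_\sigma^i\vb_nu_\sigma^a\iota\neq 0\) for \(a\) low and \(i\leq 2^{n+1}-2\).

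The base change of \(\tau^a\iota\) to \(\CC\) is \(\tau^a\), and \(\tau\) realizes to a unit. So the underlying class of \(u_\sigma^a\iota\) generates \(\pi_0K(n)\). In the homotopy fixed point spectral sequence, \(a_\sigma^i\vb_nu_\sigma^a\iota\) is thus represented by the generator of \(H^i(C_2;\F_2)\), in filtration \(i\). The homotopy of \(K(n)\) is concentrated in degrees divisible by \(2^{n+1}-2\), so every non-zero differential has length at least \(2^{n+1}-1\). No such differential can hit a class in filtration \(i\).
\end{proof}

\end{document}
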